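\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{{\bm p}}
\newcommand{\w}{{\bm w}}
\newcommand{\y}{{\bm y}}
\newcommand{\z}{{\bm z}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
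\newcommand{\sD}{\mathsf D}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}

\title[Fine $L^q$-spectra without separation]{Fine $L^q$-spectra of Gatzouras--Lalley and Bara\'nski measures without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Olsen's fine $L^q$-spectrum $\vartheta(q)$ for self-affine measures on planar carpets whose rectangles may touch. Jordan, Kolossv\'ary and Rutar expressed $\vartheta$ as a minimum over Bernoulli measures for Gatzouras--Lalley measures with strongly separated principal projections. We prove their formula for every Gatzouras--Lalley measure. The same argument gives the whole multifractal spectrum, for any number of columns.

We then remove the assumption that one direction is dominant. For Bara\'nski measures the formula holds for all $q\le 1$, and for all $q\in\R$ if either the columns or the rows are separated. The range $q\le1$ is sharp: for every $q>1$ we construct a Bara\'nski measure for which the formula fails at $q$.
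\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider a finite iterated function system (IFS) of maps
\[
 T_i(x_1,x_2)=(\beta_{i,1}x_1+d_{i,1},\ \beta_{i,2}x_2+d_{i,2}),\qquad i\in\I,\quad 0<\beta_{i,j}<1,
\]
which send the open unit square to pairwise disjoint subsets of itself. A strictly positive probability vector $\p=(p_i)_{i\in\I}$ determines the \emph{self-affine measure} $\mu_\p=\sum_i p_i\,\mu_\p\circ T_i^{-1}$. Its support is the attractor $\Lambda$.

We work with two standard classes. In a \emph{Gatzouras--Lalley} system, the rectangles $T_i([0,1]^2)$ are arranged in columns and each is at least as wide as it is tall. In a \emph{Bara\'nski} system, they are arranged in both columns and rows, and wide and tall rectangles may occur together. In both classes the rectangles may touch. See Definition~\ref{d:carpets} for the precise conditions.

\subsection{Background on multifractal analysis}
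The lower and upper local dimensions of $\mu_\p$ at $x\in\Lambda$ are the lower and upper limits of $\log\mu_\p(B(x,r))/\log r$ as $r\to0$. For a compact interval $J$, let $E_\p(J)$ be the set of points at which both lie in $J$. The \emph{multifractal spectrum} is
\[
 f_\p(\alpha)=\dimH E_\p(\{\alpha\}).
\]
We use the conventions $\dimH\varnothing=\max\varnothing=-\infty$.

A carpet usually has different Hausdorff and box dimensions, so $f_\p$ is usually not the concave conjugate of the ordinary $L^q$-spectrum, which was computed in \cite{FW,Kol}. Olsen \cite{O1} introduced a Hausdorff-type substitute. Following \cite{JKR}, we call it the \emph{fine $L^q$-spectrum} and denote it by $\vartheta_\p$; the definition is recalled in \S\ref{ss:fine}. It is shown in \cite{O1} (see also \cite[\S3.1]{JKR}) that for every $\alpha\in\R$,
\begin{equation}\label{e:olsen}
 f_\p(\alpha)\le\vartheta_\p^*(\alpha):=\inf_{q\in\R}\{q\alpha-\vartheta_\p(q)\}.
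\end{equation}
The \emph{fine multifractal formalism} is said to hold at $\alpha$ when this is an equality.

\subsection{Multifractal analysis on carpets}
The value $\vartheta_\p(0)=-\dimH\Lambda$ was found by Lalley and Gatzouras \cite{LG} and by Bara\'nski \cite{Bar} for their respective classes. For other $q$ one needs the measures of balls. Under strong separation, a ball is comparable to the symbolic approximate square containing its centre. When rectangles touch, most of the mass of a ball can come from an adjacent square instead.

For Bedford--McMullen carpets and sponges, King \cite{King} and Olsen \cite{O2} computed the multifractal spectrum under strong separation. In the plane, separation was removed by Barral and Mensi \cite{BM} for the decreasing part of the spectrum, and by Jordan and Rams \cite{JR} in general. Bhouri and Selmi \cite[Theorem~4.2]{BS} recently showed that it cannot be removed for sponges in $\R^3$.

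The work closest to ours is that of Jordan, Kolossv\'ary and Rutar \cite{JKR}. Their main theorem is a variational formula for $\vartheta_\p$ for Gatzouras--Lalley measures. It assumes that the sets $T_i(\Lambda)$ are disjoint, and that their horizontal projections are disjoint for distinct columns. Under the same hypothesis, and for two columns, they also determine $f_\p$ and show that it can be non-concave and discontinuous. They leave open the removal of separation \cite[\S2.1]{JKR} and the case of more columns \cite[\S5.1]{JKR}.

\subsection{Main results}
Let $\PP$ be the simplex of probability vectors on $\I$. For $\w\in\PP$, let $\eta_1\w$ and $\eta_2\w$ be the induced distributions on columns and on rows. Write $H$ for entropy, $P$ for cross entropy with respect to $\p$ (or its marginal), and $\chi_1,\chi_2$ for the Lyapunov exponents; see \S\ref{ss:entropy}. Order the directions as $\{j,k\}=\{1,2\}$ with $\chi_j(\w)\le\chi_k(\w)$, and set
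\begin{equation}\label{e:uv}
 v(\w)=\frac{H(\eta_j\w)}{\chi_j(\w)}+\frac{H(\w)-H(\eta_j\w)}{\chi_k(\w)},\qquad
 u_\p(\w)=\frac{P(\eta_j\w)}{\chi_j(\w)}+\frac{P(\w)-P(\eta_j\w)}{\chi_k(\w)}.
\end{equation}
The two orderings give the same values when $\chi_1(\w)=\chi_2(\w)$, so these functions are continuous. For Gatzouras--Lalley systems one can always take $j=1$. Define
\[
 V_\p(q)=\min_{\w\in\PP}\{q\,u_\p(\w)-v(\w)\},\qquad
 F_\p(\alpha)=\max\{v(\w):\w\in\PP,\ u_\p(\w)=\alpha\}.
\]
Our first result is that both formulas of \cite{JKR} hold with no additional hypothesis.

\begin{itheorem}\label{t:GL}
Let $\mu_\p$ be a Gatzouras--Lalley measure. Then $\vartheta_\p(q)=V_\p(q)$ for all $q\in\R$. Moreover, for every compact interval $J$,
\begin{equation}\label{e:levels}
 \dimH E_\p(J)=\max\{v(\w):\w\in\PP,\ u_\p(\w)\in J\}.
\end{equation}
In particular, $f_\p(\alpha)=F_\p(\alpha)$ for all $\alpha\in\R$.
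\end{itheorem}

Without a dominant direction, the answer depends on $q$.

\begin{itheorem}\label{t:Bar}
Let $\mu_\p$ be a Bara\'nski measure.
\begin{enumerate}
 \item[(i)] $\vartheta_\p(q)=V_\p(q)$ for all $q\le1$.
 \item[(ii)] If the IFS is separated in at least one direction, then $\vartheta_\p(q)=V_\p(q)$ for all $q\in\R$.
 \item[(iii)] If it is separated in both directions, then \eqref{e:levels} holds as well.
\end{enumerate}
\end{itheorem}

The range in (i) cannot be enlarged by a single value of $q$.

\begin{itheorem}\label{t:ex}
For every $q>1$ there is a Bara\'nski measure $\mu_\p$, with support $[0,1]^2$, such that $\vartheta_\p(q)<V_\p(q)$. For this measure there is also an $\alpha$ with $f_\p(\alpha)>V_\p^*(\alpha)\ge F_\p(\alpha)$.
\end{itheorem}

The positive results have the usual consequence for the formalism.

\begin{icorollary}\label{c:formalism}
Let $\mu_\p$ and $q$ be as in Theorem~\ref{t:GL}, Theorem~\ref{t:Bar}(i) or Theorem~\ref{t:Bar}(ii), and suppose that $\alpha=V_\p'(q)$ exists. Then $f_\p(\alpha)=F_\p(\alpha)=\vartheta_\p^*(\alpha)$.
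\end{icorollary}

We add some comments on the statements and the proofs.
\begin{enumerate}
 \item In \cite{JKR}, $V_\p$ and $F_\p$ are also written as optimizations over column distributions. Those identities do not involve separation, so they apply in Theorem~\ref{t:GL} too.
 \item From Jordan and Rams \cite{JR} we take the idea of using only those scales at which a point is well inside its column, and interpolating between them. They select a scale by means of one scalar quantity, as do \cite{JKR}. We instead apply Kakutani's fixed point theorem to a convex set of limiting frequencies, which controls mass and entropy together.
 \item For Bara\'nski systems there is a new obstacle. The direction of weaker contraction can alternate infinitely often along the coding of a point, and it can differ between the square containing the point and its heaviest neighbour. Section~\ref{s:Bar} overcomes this when $q\le1$, and Section~\ref{s:ex} exploits it when $q>1$. The codings in the example are periodic on a logarithmic scale, as in the dimension gap construction of Das and Simmons \cite{DS}. In contrast to the examples of \cite{DS,BS}, ours is planar.
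 \item We do not give a replacement formula for $\vartheta_\p(q)$ in the cases where it differs from $V_\p(q)$.
\end{enumerate}

\section{Background on self-affine carpets}

\subsection{Carpets and separation conditions}
For $j\in\{1,2\}$, let $\eta_j(i)$ be the map $x\mapsto\beta_{i,j}x+d_{i,j}$, and put $\I_j=\eta_j(\I)$. The elements of $\I_1$ are the \emph{columns} and those of $\I_2$ are the \emph{rows}. We apply $\eta_j$ to words and sequences letter by letter. For a word $\mathtt a=a_1\cdots a_n$ over $\I_j$, put $I_{\mathtt a}=a_1\circ\dots\circ a_n([0,1])$. Let $\Lambda_j$ be the projection of $\Lambda$ to the $j$th axis.

\begin{definition}\label{d:carpets}
The IFS is \emph{aligned in direction $j$} if the intervals $I_a$, $a\in\I_j$, have pairwise disjoint interiors. It is \emph{separated in direction $j$} if in addition the sets $a(\Lambda_j)$, $a\in\I_j$, are pairwise disjoint.

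The IFS is \emph{Gatzouras--Lalley} if it is aligned in direction $1$ and $\beta_{i,1}\ge\beta_{i,2}$ for all $i$. It is \emph{Bara\'nski} if it is aligned in both directions.
\end{definition}

From now on the IFS belongs to one of these two classes. Let $\pi\colon\I^\N\to\Lambda$ be the coding map. For $\w\in\PP$, let $\nu_\w=\w^\N$ and $\mu_\w=\pi_*\nu_\w$. The prefix of length $n$ of a sequence $\gamma$ is denoted by $\gamma|n$. A word is \emph{constant beyond $n$} if its letters in positions greater than $n$ are all equal. Balls are closed, and
\[
 M=\max_{i,j}\log(1/\beta_{i,j}).
\]

\subsection{Entropy of count vectors}\label{ss:entropy}
It is convenient not to normalize frequencies. For $\z\in[0,\infty)^\I$ with sum $|\z|$, set
\[
 H(\z)=\sum_i z_i\log\frac{|\z|}{z_i},\qquad P(\z)=\sum_i z_i\log\frac1{p_i},\qquad \chi_j(\z)=\sum_i z_i\log\frac1{\beta_{i,j}}.
\]
Let $\eta_j\z$ be the push-forward of $\z$ to $\I_j$. We define $H$, $P$ and $\chi_j$ for vectors on $\I_j$ in the same way, with $\eta_j\p$ in place of $\p$. A word $\mathtt i$ has a vector of letter counts $\bm n(\mathtt i)$, and we abbreviate $H(\mathtt i)=H(\bm n(\mathtt i))$, and similarly for $P$ and $\chi_j$. The function $H$ is continuous, concave and homogeneous of degree one, and hence superadditive. The formulas \eqref{e:uv} extend $u_\p$ and $v$ to scale-invariant functions of $\z\ne0$.

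For non-negative vectors $\y$ on $\I_1$ and $\z$ on $\I$, put
\[
 \hat m(\y,\z)=P(\y)+P(\z)-P(\eta_1\z),\qquad \hat h(\y,\z)=H(\y)+H(\z)-H(\eta_1\z).
\]
Then $\hat m$ is linear. Also $\hat h$ is concave, because $H(\z)-H(\eta_1\z)$ is the sum of the entropies of the restrictions of $\z$ to the columns. If $\y$ is a multiple of $\eta_1\z$ and $\chi_1(\z)\le\chi_2(\z)=\chi_1(\y)=\theta$ with $\theta>0$, then
\begin{equation}\label{e:bern}
 \hat m(\y,\z)=\theta\,u_\p(\z),\qquad \hat h(\y,\z)=\theta\,v(\z).
\end{equation}
In particular,
\begin{equation}\label{e:bal}
 P(\z)=\theta\,u_\p(\z)\quad\text{and}\quad H(\z)=\theta\,v(\z)\qquad\text{if }\chi_1(\z)=\chi_2(\z)=\theta>0.
\end{equation}

\subsection{Approximate squares}
Given $s>0$ and $\gamma\in\I^\N$, let $n_j$ be the least integer with $\chi_j(\gamma|n_j)\ge s$. We call $\eta_j(\gamma|n_j)$ the \emph{$j$-word} (or the \emph{column word} if $j=1$, the \emph{row word} if $j=2$), and we call $\gamma|\min(n_1,n_2)$ the \emph{head}. The \emph{approximate square} $Q_s(\gamma)$ is the set of sequences which produce the same three words, and we regard it as labelled by these words. For fixed $s$, these sets form a finite partition $\mathcal Q_s$ of $\I^\N$.

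A square has \emph{type $j$} if $n_j=\max(n_1,n_2)$, so it has both types if $n_1=n_2$. Its \emph{tail} is then what remains of the $j$-word after deleting the first $\min(n_1,n_2)$ letters. In a Gatzouras--Lalley system, every square has type $1$.

Let $R(Q)\supset\pi(Q)$ be the product of the intervals of the column word and the row word of $Q\in\mathcal Q_s$. Its side lengths lie in $(e^{-s-M},e^{-s}]$. Distinct members of $\mathcal Q_s$ give rectangles with disjoint interiors. Indeed, in the Bara\'nski case they differ in the column word or the row word, and in the Gatzouras--Lalley case they differ in the column word or the head. In each case, minimality of $n_j$ shows that neither of the two differing words is a prefix of the other. It follows that a ball of radius $e^{-s}$ meets a bounded number of these rectangles.

We attach a mass exponent and an entropy to each square:
\[
 m(Q)=-\log\nu_\p(Q)=P(\text{head})+P(\text{tail}),\qquad
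 h(Q)=\min_{\mathtt i'\mathtt i''=\text{head}}\{H(\mathtt i')+H(\mathtt i'')\}+H(\text{tail}).
\]
Empty words are allowed in the minimum. The freedom to cut the head is needed only in Lemma~\ref{l:reducible}.

If $Q$ has type $1$, let $\y(Q)$ and $\z(Q)$ be the count vectors of its column word and its head. The tail has count vector $\y(Q)-\eta_1\z(Q)$, so superadditivity gives
\begin{equation}\label{e:profile}
 m(Q)=\hat m(\y(Q),\z(Q)),\qquad h(Q)\le\hat h(\y(Q),\z(Q)).
\end{equation}
Every limit $(\y,\z)$ of vectors $s^{-1}(\y(Q),\z(Q))$, with $Q\in\mathcal Q_s$ of type $1$ and $s\to\infty$, satisfies
\begin{equation}\label{e:limit}
 \chi_1(\z)\le\chi_1(\y)=\chi_2(\z)=1.
\end{equation}

\subsection{Neighbouring squares}
Suppose the IFS is aligned in direction $j$, and let $a\ne a'$ in $\I_j$. The maps $a$ and $a'$ cannot both fix $0$, nor both fix $1$. Hence $I_{aa'}$ avoids $\{0,1\}$. Also, $I_{aa}$ contains an endpoint of $I_a$ only when that endpoint is $0$ or $1$, so $I_{aa}$ is disjoint from $I_{a'}$. We may therefore fix $\delta\in(0,1/2)$ such that, for all aligned directions and all $a\neq a'$,
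\begin{equation}\label{e:delta}
 \text{(a)}\ \ \dist(I_{aa'},\{0,1\})>\delta,\qquad\qquad \text{(b)}\ \ \dist(I_{aa},I_{a'})>\delta.
\end{equation}
In each separated direction we also require $\dist(a(\Lambda_j),a'(\Lambda_j))>\delta$.

For $x\in\Lambda$, let
\[
 \mathcal N_s(x)=\{Q\in\mathcal Q_s:\pi(Q)\cap B(x,\delta e^{-s})\ne\varnothing\}.
\]
A \emph{selection at $x$} is a choice of $Q_s\in\mathcal N_s(x)$ for every $s>0$. It is \emph{heavy} if each $Q_s$ has maximal $\nu_\p$-measure in $\mathcal N_s(x)$. There is a constant $C$ such that heavy selections satisfy
\begin{equation}\label{e:ball}
 C^{-1}\mu_\p(B(x,\delta e^{-s}))\le e^{-m(Q_s)}\le\mu_\p(B(x,2e^{-s})).
\end{equation}
The second inequality holds for every selection.

\begin{definition}
Let $j$ be an aligned direction, let $\gamma\in\I^\N$, and put $\omega=\eta_j(\gamma)$. An integer $n\ge0$ is a \emph{$j$-break} of $\gamma$ if $n=0$ or $\omega_{n+1}\ne\omega_{n+2}$. If the IFS is separated in direction $j$, we declare every $n\ge0$ to be a $j$-break.
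\end{definition}

\begin{lemma}\label{l:breaks}
Let $j$ be an aligned direction, let $x=\pi(\gamma)$, and let $Q\in\mathcal N_s(x)$. Let $n$ be the largest $j$-break with $\chi_j(\gamma|n)\le s$. Then the $j$-word of $Q$ begins with $\eta_j(\gamma|n)$ and is constant beyond $n+1$. It equals $\eta_j(\gamma|n)$ if $s=\chi_j(\gamma|n)$.

If direction $j$ is separated, then the $j$-word of $Q$ is that of $Q_s(\gamma)$, and has length at most $n+1$.
\end{lemma}

\begin{proof}
Write $\omega=\eta_j(\gamma)$, and let $\omega'$ be the $j$-word of $Q$. Then $\dist(x_j,I_{\omega'})\le\delta e^{-s}$, and the interval of each proper prefix of $\omega'$ is longer than $e^{-s}$. In the separated case, the choice of $\delta$ forces $\omega'$ to be a prefix of $\omega$, and all the claims follow.

Suppose direction $j$ is not separated. If $n\ge1$, then \eqref{e:delta}(a) shows that $x_j$ is at distance greater than $\delta e^{-s}$ from the endpoints of $I_{\omega|n}$. So $I_{\omega'}$ meets the interior of $I_{\omega|n}$. Since $\chi_j(\omega')\ge s\ge\chi_j(\omega|n)$, the word $\omega'$ begins with $\omega|n$. By minimality of its length, it equals $\omega|n$ if $s=\chi_j(\omega|n)$.

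If $\omega'$ is a prefix of $\omega$, then no $k$ with $n<k<|\omega'|$ is a break, so $\omega'$ is constant beyond $n+1$. Otherwise, let $k\ge n$ be the length of the longest common prefix of $\omega$ and $\omega'$. By \eqref{e:delta}(b) we have $\omega_{k+1}\ne\omega_{k+2}$, so $k$ is a break, and therefore $k=n$. Thus for $n+1\le k'\le|\omega'|-2$, the point $x_j$ is not in the interior of $I_{\omega'|k'}$. Now \eqref{e:delta}(a) gives $\omega'_{k'+1}=\omega'_{k'+2}$.
\end{proof}

\section{General bounds for the spectra}

\subsection{The fine $L^q$-spectrum}\label{ss:fine}
For $E\subset\Lambda$ and $q,t\in\R$, let
\[
 \mathcal H^{q,t}(E)=\sup_{E'\subset E}\ \sup_{r>0}\ \inf\sum_k\mu_\p(B(x_k,r_k))^q\,r_k^t,
\]
where the infimum is over countable covers of $E'$ by balls with $x_k\in E'$ and $r_k\le r$. Put
\[
 b(E,q)=\inf\{t:\mathcal H^{q,t}(E)<\infty\},\qquad \vartheta_\p(q)=-b(\Lambda,q).
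\]
Note that $b(E,0)=\dimH E$.

\subsection{A covering lemma}
The next lemma is a variant of the pointwise Billingsley lemma of \cite[\S4.1]{JKR}, in which the chosen square need not contain the point.

\begin{lemma}\label{l:cover}
Let $E\subset\Lambda$ and $q,t\in\R$. Suppose every $x\in E$ has a selection $(Q_s)$, heavy if $q>0$, such that
\[
 \liminf_{s\to\infty}\frac{h(Q_s)-q\,m(Q_s)}{s}\le t.
\]
Then $b(E,q)\le t$.
\end{lemma}

\begin{proof}
At most $e^{H(\z)}$ words have count vector $\z$. So the sum of $e^{-H(\mathtt i)}$ over the words of length at most $n$ is at most $(n+1)^{\#\I}$, for each of our alphabets. A square is determined by its type, the two pieces of its head, and its tail. For squares in $\mathcal Q_s$ these words have length $O(s+1)$. Hence for each $\varepsilon>0$,
\begin{equation}\label{e:sum}
 \sum_Q e^{-h(Q)}(\diam R(Q))^\varepsilon<\infty,
\end{equation}
where the sum is over the squares of all scales.

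Put $c=\delta$ if $q>0$ and $c=2$ otherwise, and let $E'\subset E$. For each $x\in E'$ we can choose an arbitrarily large $s$ such that $Q(x)=Q_s$ satisfies $h(Q_s)-q\,m(Q_s)\le(t+\varepsilon)s$. With $r_x=ce^{-s}$, \eqref{e:ball} gives
\[
 \mu_\p(B(x,r_x))^q\,r_x^{t+2\varepsilon}\le C'e^{-h(Q(x))}(\diam R(Q(x)))^\varepsilon,
\]
with $C'$ independent of $x$ and $s$. By the Besicovitch covering theorem \cite[Theorem~2.7]{Mat}, a countable subfamily of these balls covers $E'$ with bounded overlap. The balls attached to one square $Q$ have radius comparable to $\diam R(Q)$, and they meet $R(Q)$. So boundedly many of them belong to the subfamily. By \eqref{e:sum}, $\mathcal H^{q,t+2\varepsilon}(E)<\infty$.
\end{proof}

\subsection{A lower bound for the multifractal spectrum}
This bound is standard; compare \cite{BM,JR}. We include the proof because $\mu_\w$ may be carried by the boundary of the unit square.

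\begin{proposition}\label{p:lower}
We have $f_\p\ge F_\p$ and $\vartheta_\p\le V_\p$.
\end{proposition}

\begin{proof}
Fix $\w\in\PP$. Then $\nu_\w$-almost every $\gamma$ uses only letters of $\supp\w$ and has letter frequencies $\w$. For such $\gamma$ we have $n_j/s\to1/\chi_j(\w)$, so
\[
 -s^{-1}\log\nu_\p(Q_s(\gamma))\to u_\p(\w),\qquad -s^{-1}\log\nu_\w(Q_s(\gamma))\to v(\w).
\]
Put $x=\pi(\gamma)$. Consider the side of $R(Q_s(\gamma))$ which corresponds to the endpoint $\zeta\in\{0,1\}$ in direction $j$. If $\eta_j(i)$ fixes $\zeta$ for all $i\in\supp\w$, then this side lies in the boundary of $[0,1]^2$. Otherwise, a letter $i$ for which $\eta_j(i)$ does not fix $\zeta$ has positive frequency, so it occurs within $o(s)$ places after position $n_j$. The distance from $x$ to this side is then at least $e^{-s-o(s)}$.

The rectangles of $\mathcal Q_s$ lie in $[0,1]^2$ and have disjoint interiors. So for each $\varepsilon>0$ and all large $s$,
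\[
 \pi^{-1}B(x,e^{-(1+\varepsilon)s})\subset Q_s(\gamma)\subset\pi^{-1}B(x,2e^{-s}).
\]
Thus, at $\mu_\w$-almost every point, $\mu_\p$ has local dimension $u_\p(\w)$ and $\mu_\w$ has local dimension $v(\w)$. This gives $f_\p(u_\p(\w))\ge v(\w)$. By \eqref{e:olsen}, $\vartheta_\p(q)\le q\,u_\p(\w)-v(\w)$.
\end{proof}

\section{Fine $L^q$-spectra of Gatzouras--Lalley measures}

\subsection{Tame selections}
The remaining inequalities follow once a selection can be compared with a single Bernoulli measure.

\begin{definition}
A selection $(Q_s)$ is \emph{tame} if there are $\w\in\PP$ and a point $(\alpha,d)$ in the convex hull of the accumulation points of $s^{-1}(m(Q_s),h(Q_s))$ as $s\to\infty$, such that $u_\p(\w)=\alpha$ and $v(\w)\ge d$.
\end{definition}

For a tame selection and any $q\in\R$,
\begin{equation}\label{e:tame}
 \liminf_{s\to\infty}\frac{h(Q_s)-q\,m(Q_s)}s\le d-q\alpha\le v(\w)-q\,u_\p(\w)\le-V_\p(q).
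\end{equation}

\begin{lemma}\label{l:tame}
If every $x\in\Lambda$ has a tame heavy selection, then $\vartheta_\p=V_\p$ and \eqref{e:levels} holds.
\end{lemma}

\begin{proof}
Lemma~\ref{l:cover} and \eqref{e:tame} give $\vartheta_\p\ge V_\p$. Now let $x\in E_\p(J)$, and take a tame heavy selection at $x$. By \eqref{e:ball}, all accumulation points of $m(Q_s)/s$ lie in $J$. So there is $\w$ with $u_\p(\w)\in J$ and $v(\w)\ge\liminf_s h(Q_s)/s$. In particular, $E_\p(J)$ is empty if $u_\p$ takes no value in $J$. Otherwise, Lemma~\ref{l:cover} with $q=0$ gives the upper bound in \eqref{e:levels}. The reverse inequalities follow from Proposition~\ref{p:lower}.
\end{proof}

\subsection{A fixed point argument}
By \eqref{e:bern}, a square of type $1$ behaves like a Bernoulli measure when its head and its column word have the same column frequencies. This need not happen at any scale. We show that it does happen for a suitable average over scales.

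We use Kakutani's theorem \cite{Kak}: if $\Delta$ is a non-empty compact convex subset of a Euclidean space, and $\Gamma$ maps points of $\Delta$ to non-empty convex subsets of $\Delta$ and has closed graph, then some point of $\Delta$ belongs to its own image. The next proposition applies to both classes of systems.

\begin{proposition}\label{p:fixed}
Let $(Q_s)$ be a selection at $x=\pi(\gamma)$. Suppose that one of the following holds.
\begin{enumerate}
 \item[(i)] $\gamma$ has finitely many $1$-breaks, and $Q_s$ has type $1$ for arbitrarily large $s$.
 \item[(ii)] $\gamma$ has infinitely many $1$-breaks, and $Q_s$ has type $1$ whenever $s=\chi_1(\gamma|n)$ for a sufficiently large $1$-break $n$.
\end{enumerate}
Then $(Q_s)$ is tame.
\end{proposition}

\begin{proof}
In case (i), let $n$ be the last break. By Lemma~\ref{l:breaks}, the column word of $Q_s$ is constant beyond $n+1$ for large $s$. Choose scales tending to infinity along which $Q_s$ has type $1$, the repeated column is always the same, $h(Q_s)/s$ converges, and $s^{-1}(\y(Q_s),\z(Q_s))\to(\y,\z)$. Both $\y$ and $\eta_1\z$ are supported on that column. So \eqref{e:bern}, \eqref{e:profile} and \eqref{e:limit} show that $\w=\z/|\z|$ has the required property.

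In case (ii), let $\Omega$ be the set of accumulation points of $s^{-1}(\y(Q_s),\z(Q_s))$ along the scales $s=\chi_1(\gamma|n)$, where $n$ runs through the $1$-breaks. This set is non-empty and compact, and so is its convex hull $\Delta$. The relations \eqref{e:limit} hold throughout $\Delta$. Let $Y=\{\y:(\y,\z)\in\Delta\}$, a compact convex set, and put $\phi(\z)=\eta_1\z/\chi_1(\z)$. We claim that
\begin{equation}\label{e:into}
 \phi(\z)\in Y\qquad\text{for all }(\y,\z)\in\Delta.
\end{equation}

Write $\omega=\eta_1(\gamma)$ and $\y_k=\bm n(\omega|k)/\chi_1(\omega|k)$. If $n\geq 1$ is a break and $s=\chi_1(\gamma|n)$, then $Q_s$ has column word $\omega|n$ by Lemma~\ref{l:breaks}. Hence $\dist(\y_n,Y)\to0$ along the breaks. Next, suppose $n\le k\le n'$, where $n<n'$ are consecutive breaks. Since $\omega|n'$ is constant beyond $n+1$, the vector $\bm n(\omega|k)$ is within bounded distance of the segment from $\bm n(\omega|n)$ to $\bm n(\omega|n')$. So $\y_k$ is within $O(1/k)$ of the segment from $\y_n$ to $\y_{n'}$. As $Y$ is convex, $\dist(\y_k,Y)\to0$ along all integers $k$.

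For $s=\chi_1(\gamma|n)$ with $n$ a large break, the head of $Q_s$ projects to a prefix $\omega|k$ with $k\ge s/M$. Thus $\phi(\z(Q_s))=\y_k$, which proves \eqref{e:into} on $\Omega$. The claim extends to $\Delta$, because $\phi$ sends a convex combination of vectors to a convex combination of their images.

Now define
\[
 \Gamma(\y,\z)=\{(\y',\z')\in\Delta:\y'=\phi(\z)\}.
\]
These sets are convex, and they are non-empty by \eqref{e:into}. The graph of $\Gamma$ is closed, since $\phi$ is continuous away from $0$. By Kakutani's theorem there is $(\y,\z)\in\Delta$ with $\y=\phi(\z)$. Write it as a finite convex combination $\sum_k\theta_k(\y^k,\z^k)$ of points of $\Omega$. By \eqref{e:bern}, linearity of $\hat m$ and concavity of $\hat h$,
\[
 u_\p(\z)=\sum_k\theta_k\,\hat m(\y^k,\z^k),\qquad v(\z)\ge\sum_k\theta_k\,\hat h(\y^k,\z^k).
\]
By \eqref{e:profile}, for each $k$ there is $d_k\le\hat h(\y^k,\z^k)$ such that $(\hat m(\y^k,\z^k),d_k)$ is an accumulation point of $s^{-1}(m(Q_s),h(Q_s))$. So $\w=\z/|\z|$ has the required property.
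\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:GL}]
All squares have type $1$, so every selection is tame by Proposition~\ref{p:fixed}. Apply Lemma~\ref{l:tame}.
\end{proof}

\section{Fine $L^q$-spectra of Bara\'nski measures}\label{s:Bar}
In this section the IFS is Bara\'nski. Proposition~\ref{p:fixed} then also holds with the two directions exchanged. In particular, a selection is tame if there is $j$ such that $Q_s$ has type $j$ for all large $s$. It remains to deal with changes of type.

\subsection{Changes of type}
The square containing a given sequence can change type only by passing through a cylinder.

\begin{lemma}\label{l:own}
For every $\gamma\in\I^\N$, the selection $Q_s=Q_s(\gamma)$ is tame.
\end{lemma}

\begin{proof}
We may assume that $n_1-n_2$ takes both signs for arbitrarily large $s$. As functions of $s$, both $n_1$ and $n_2$ increase by jumps of size one. So $n_1=n_2$ along a sequence of scales tending to infinity, and at these scales the tail is empty. Pass to a subsequence along which $h(Q_s)/s$ converges and $\z(Q_s)/s\to\z$. Then $\chi_1(\z)=\chi_2(\z)=1$, $m(Q_s)/s\to P(\z)$ and $\lim h(Q_s)/s\le H(\z)$. Now use \eqref{e:bal}.
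\end{proof}

A heavy selection can instead change type by jumping to a neighbour. We next identify a class of squares for which such a jump gains nothing. Let $\{j,k\}=\{1,2\}$. A square of type $j$ is \emph{reducible} if its head has a prefix $\mathtt i'$ such that $\chi_j(\mathtt i')\ge\chi_k(\mathtt i')-2M$ and its $j$-word is constant beyond $|\mathtt i'|+1$.

\begin{lemma}\label{l:reducible}
Let $q\in\R$ and $t=-V_\p(q)$. Along any sequence of reducible squares $Q\in\mathcal Q_s$ with $s\to\infty$,
\[
 \limsup\frac{h(Q)-q\,m(Q)}s\le t.
\]
\end{lemma}

\begin{proof}
By symmetry, assume the squares have type $1$. On the whole head we have $\chi_1-\chi_2<M$, and appending a letter changes $\chi_1-\chi_2$ by at most $M$. So, after lengthening $\mathtt i'$ if necessary, $|\chi_1(\mathtt i')-\chi_2(\mathtt i')|\le2M$. Write the head as $\mathtt i'\mathtt i''$ and the column word as $\eta_1(\mathtt i')\mathtt a$. The word $\mathtt a$ repeats a single column after its first letter.

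Pass to a subsequence which realizes the upper limit, along which this column is fixed, and along which $s^{-1}(\bm n(\mathtt i'),\bm n(\mathtt i''),\bm n(\mathtt a))\to(\z',\z'',\y'')$. For some $\theta\in[0,1]$,
\[
 \chi_1(\z')=\chi_2(\z')=\theta,\qquad \chi_1(\z'')\le\chi_1(\y'')=\chi_2(\z'')=1-\theta.
\]
Both $\y''$ and $\eta_1\z''$ are supported on the repeated column. Hence $H(\text{tail})=o(s)$ and $\hat h(\y'',\z'')=H(\z'')$. So the upper limit is at most
\[
 \bigl(H(\z')-qP(\z')\bigr)+\bigl(\hat h(\y'',\z'')-q\,\hat m(\y'',\z'')\bigr).
\]
By \eqref{e:bal} and \eqref{e:bern}, this is at most $\theta t+(1-\theta)t$. (If $\theta\in\{0,1\}$, one of the two brackets vanishes.)
\end{proof}

\subsection{A sufficient condition}
For $t=-V_\p(q)$, consider the condition
\begin{equation}\label{e:star}
 H(\w)-qP(\w)\le t\,\chi_2(\w)\qquad\text{for all }\w\in\PP\text{ with }\chi_1(\w)\le\chi_2(\w).
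\end{equation}
The hypothesis $q\le1$ enters only through the next lemma.

\begin{lemma}\label{l:star}
If $q\le1$, then \eqref{e:star} holds, possibly after exchanging the two directions.
\end{lemma}

\begin{proof}
Since $u_\p(\p)=v(\p)$, we have $t\ge(1-q)v(\p)\ge0$. So the function $H-qP-t\max(\chi_1,\chi_2)$ is concave. If both versions of \eqref{e:star} fail, this function is positive at a vector with $\chi_1\le\chi_2$ and at a vector with $\chi_1\ge\chi_2$. It is then positive at a convex combination $\w$ of the two with $\chi_1(\w)=\chi_2(\w)$. By \eqref{e:bal}, $v(\w)-q\,u_\p(\w)>t$, which contradicts the definition of $t$.
\end{proof}

\begin{proposition}\label{p:switch}
Let $q>0$ and $t=-V_\p(q)$. Suppose that \eqref{e:star} holds, or that the IFS is separated in direction $1$. Then every selection $(Q_s)$ satisfies
\[
 \liminf_{s\to\infty}\frac{h(Q_s)-q\,m(Q_s)}s\le t.
\]
\end{proposition}

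\begin{proof}
Suppose instead that for some $\varepsilon>0$, a selection at $x=\pi(\gamma)$ satisfies
\begin{equation}\label{e:contra}
 h(Q_s)-q\,m(Q_s)\ge(t+\varepsilon)s\qquad\text{for all large }s.
\end{equation}
By \eqref{e:tame} the selection is not tame, and by Lemma~\ref{l:reducible} the square $Q_s$ is not reducible for large $s$. Call an index $n$ \emph{wide} if $\chi_1(\gamma|n)\le\chi_2(\gamma|n)$. A letter of $\I$ is determined by its column and its row, so irreducibility has the following consequence for large $s$.
\begin{enumerate}
 \item[$(\dagger)$] Suppose $n$ is wide, the column and row words of $Q_s$ begin with $\eta_1(\gamma|n)$ and $\eta_2(\gamma|n)$, and the row word is constant beyond $n+1$. Then $Q_s$ does not have type $2$.
\end{enumerate}

\emph{Step 1: there are infinitely many breaks in each direction.}
If there were finitely many $1$-breaks, then by Proposition~\ref{p:fixed}(i), $Q_s$ would have type $2$ for all large $s$. The selection would then be tame. The other direction is symmetric.

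\emph{Step 2: infinitely many $2$-breaks are not wide, and infinitely many $1$-breaks are wide.}
Suppose all large $2$-breaks are wide. Let $n$ be a large $1$-break, put $s=\chi_1(\gamma|n)$, and let $k$ be the largest $2$-break with $\chi_2(\gamma|k)\le s$. By Step~1, $k$ is large, and hence wide. So $\chi_1(\gamma|k)\le s$, which means that $k\le n$. By Lemma~\ref{l:breaks}, $(\dagger)$ applies with the index $k$, and $Q_s$ has type $1$. Proposition~\ref{p:fixed}(ii) now shows that the selection is tame, a contradiction. This proves the first assertion. We have not yet used the hypothesis on direction $1$, so the second assertion follows by exchanging the directions.

\emph{Step 3: wide breaks propagate.}
Let $n$ be a large wide $1$-break. Let $k$ be the least $2$-break with $k\ge n$, put $s=\chi_2(\gamma|k)$, and let $n'$ be the largest $1$-break with $\chi_1(\gamma|n')\le s$. Since $n$ is wide, $n'\ge n$.

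By Lemma~\ref{l:breaks}, the column word of $Q_s$ begins with $\eta_1(\gamma|n')$ and is constant beyond $n'+1$, and the row word is $\eta_2(\gamma|k)$. The row word is constant beyond $n+1$, because there is no $2$-break in $[n,k)$. By $(\dagger)$, $Q_s$ has type $1$, and so its head has length $k$.

We claim that $n'>k$ if $n$ is large enough. Suppose that $n'\le k$ for arbitrarily large $n$.
\begin{itemize}
 \item If direction $1$ is separated, the column word has length at most $k+1$, so the tail has at most one letter. Then $Q_s$ is reducible, with $\mathtt i'$ equal to the whole head. This is a contradiction.
 \item Suppose \eqref{e:star} holds. The tail is constant after its first letter, and $q>0$. So
 \[
  h(Q_s)-q\,m(Q_s)\le H(\z(Q_s))-qP(\z(Q_s))+o(s).
 \]
 By \eqref{e:limit} and \eqref{e:star}, the right side is at most $ts+o(s)$. This contradicts \eqref{e:contra}.
\end{itemize}
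So $n'>k\ge n$. Every index $l$ with $k\le l\le n'$ is wide, since
\[
 \chi_1(\gamma|l)\le\chi_1(\gamma|n')\le s=\chi_2(\gamma|k)\le\chi_2(\gamma|l).
\]

We have shown that every large wide $1$-break $n$ is followed by a wide $1$-break $n'>n$ such that all $2$-breaks in $[n,n']$ are wide. By Step~2 there is such an $n$ to start from. Iterating, we find that all large $2$-breaks are wide, which contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Bar}]
By Proposition~\ref{p:lower}, for (i) and (ii) we need only $\vartheta_\p(q)\ge V_\p(q)$. For $q\le0$, this follows from Lemma~\ref{l:own}, \eqref{e:tame} and Lemma~\ref{l:cover}. For $q>0$, the hypothesis of Proposition~\ref{p:switch} holds after exchanging the directions if necessary; in case (i) this is Lemma~\ref{l:star}. Apply that proposition to heavy selections, and then use Lemma~\ref{l:cover}.

In case (iii), Lemma~\ref{l:breaks} gives $\mathcal N_s(\pi(\gamma))=\{Q_s(\gamma)\}$. So the selection in Lemma~\ref{l:own} is heavy, and Lemma~\ref{l:tame} applies.
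\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:formalism}]
Let $\w$ attain the minimum in $V_\p(q)$. The line $q'\mapsto q'u_\p(\w)-v(\w)$ lies above $V_\p$ and touches it at $q$, so $u_\p(\w)=\alpha$. Therefore
\[
 F_\p(\alpha)\ge v(\w)=q\alpha-\vartheta_\p(q)\ge\vartheta_\p^*(\alpha)\ge f_\p(\alpha)\ge F_\p(\alpha).\qedhere
\]
\end{proof}

\begin{remark}
If $\chi_1(\p)\ne\chi_2(\p)$, then $\vartheta_\p=V_\p$ on $(-\infty,1+\varepsilon]$ for some $\varepsilon>0$ depending on the measure. Indeed, suppose $\chi_1(\p)>\chi_2(\p)$. On $\PP$, the function $H-P$ is negative away from $\p$. So at $q=1$ the inequality \eqref{e:star} is strict on its compact domain, and it persists for $q$ near $1$.
\end{remark}

\section{Failure of the variational formula for $q>1$}\label{s:ex}
We now prove Theorem~\ref{t:ex}. We construct points whose own approximate squares change type infinitely often. Lemma~\ref{l:own} compares these squares with a Bernoulli measure at the scales where the type changes. We arrange that at each such scale the point is very close to an edge, and that the square on the other side of the edge is much heavier.

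\subsection{The measure}
Fix $q>1$. Choose $\lambda>2q+1$, and then an integer $K\ge3$ with $(q-1)K\ge\lambda+2$. Let $N$ be a large integer. Until $N$ is fixed at the end of \S\ref{ss:bern}, asymptotic notation refers to $N\to\infty$.

We use an alphabet $\mathcal A$ divided into nine classes. Each letter $a$ has parameters $\ell_a,\kappa_a,h_a$ which depend only on its class:
\[
\begin{array}{c|ccccccccc}
 &\sL&\sR&\sC&\sC^+&\sD&\sD^+&\sW&\sW^+&\sZ\\\hline
 \ell&3&1&2&2&2&2&1&1&3\\
 \kappa&-1&-1&1&1&-1&-1&1&1&3(q-1)K-3\lambda\\
 h&0&0&0&4&0&4&0&2&3K
\end{array}
\]
Note that $\kappa\ge6$ on $\sZ$. Each class other than $\sZ$ has exactly $N^h$ letters. In particular, $\sL,\sR,\sC,\sD,\sW$ are single letters.

Assign to $a$ an interval of length $N^{-K\ell_a}$. The total length assigned outside $\sZ$ is $o(1)$ and is an integer multiple of $N^{-3K}$. So we can choose $\#\sZ=(1-o(1))N^{3K}\le N^{3K}$ such that the lengths sum to $1$. Tile $[0,1]$ by these intervals, with $\sL$ leftmost and $\sR$ rightmost. The product of this tiling with itself defines a Bara\'nski IFS with $\I=\mathcal A^2$ and $\Lambda=[0,1]^2$.

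Define a symmetric function $c$ on $\mathcal A^2$ as follows, treating the letters of $\sC^+,\sD^+,\sW^+$ like $\sC,\sD,\sW$:
\[
 c(a,a')=\begin{cases}
 0&\text{if }\{a,a'\}=\{\sD,\sW\}\text{ or }\{\sL,\sC\},\\
 3&\text{if }\{a,a'\}=\{\sL,\sR\},\\
 \kappa_a+\kappa_{a'}&\text{if }a\in\sZ\text{ or }a'\in\sZ,\\
 1&\text{otherwise.}
 \end{cases}
\]
For $a,a'\notin\sZ$, define $\bar p_a$ and $p_{a,a'}$ by
\begin{equation}\label{e:weights}
 -q\log_N\bar p_a=\lambda\ell_a+h_a+\kappa_a,\qquad
 -q\log_Np_{a,a'}=\lambda(\ell_a+\ell_{a'})+h_a+h_{a'}+c(a,a').
\end{equation}
Outside $\sZ$ we have $h\le2\ell<(\lambda\ell-1)/q$. Hence $\sum_{a\notin\sZ}\bar p_a=o(1)$, and $\sum_{a'\notin\sZ}p_{a,a'}=o(\bar p_a)$ for each $a\notin\sZ$.

For $a\notin\sZ$, give the cells $(a,z)$ and $(z,a)$ with $z\in\sZ$ a common weight, chosen so that column $a$ and row $a$ each have mass $\bar p_a$. Spread the remaining mass $1-o(1)$ uniformly over $\sZ^2$. This defines a symmetric, strictly positive probability vector $\p$. Let $\bar p_a$ denote the mass of column $a$ for $a\in\sZ$ as well. On $\sZ$ we have $\lambda\ell+h+\kappa=3qK$. Therefore both identities in \eqref{e:weights} hold for all $a,a'\in\mathcal A$, up to an additive error $o(1)$.

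\subsection{A bound for Bernoulli measures}\label{ss:bern}

\begin{lemma}
We have $K\,V_\p(q)\ge2\lambda-o(1)$.
\end{lemma}

\begin{proof}
Put $\zeta=\ell_{a'}-\ell_a-\kappa_a$. We first check that
\begin{equation}\label{e:quadratic}
 c(a,a')-\zeta\xi+\ell_a\xi^2\ge0\qquad\text{for all }a,a'\in\mathcal A\text{ and }\xi\ge0.
\end{equation}
If $c(a,a')=0$, the table gives $\zeta=0$. If $a=\sR$ and $\ell_{a'}=3$, then $\zeta=3$ and $c(a,a')\ge3$. In all other cases $\zeta\le2$ and $c(a,a')\ge1$. Since $\ell_a\ge1$, \eqref{e:quadratic} holds in each case.

Let $\w\in\PP$. Write $\bar\ell_1,\bar\ell_2,\bar h_1,\bar h_2,\bar\kappa,\bar c$ for the $\w$-averages over $(a,a')$ of $\ell_a,\ell_{a'},h_a,h_{a'},\kappa_a,c(a,a')$. Then $\chi_j(\w)=K\bar\ell_j\log N$. By symmetry we may assume that $\xi=\bar\ell_2/\bar\ell_1-1\ge0$. Averaging \eqref{e:quadratic} with this $\xi$ gives $\bar c+\xi\bar\kappa\ge0$.

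There are nine classes, each with at most $N^h$ letters. So $H(\eta_j\w)\le\bar h_j\log N+\log9$. Also $H(\w)-H(\eta_1\w)\le H(\eta_2\w)$. Substituting these bounds and \eqref{e:weights} into \eqref{e:uv}, we obtain
\[
 K\bigl(q\,u_\p(\w)-v(\w)\bigr)\ge\frac{\lambda\bar\ell_1+\bar\kappa}{\bar\ell_1}+\frac{\lambda\bar\ell_2+\bar c-\bar\kappa}{\bar\ell_2}-o(1)
 =2\lambda+\frac{\bar c+\xi\bar\kappa}{\bar\ell_2}-o(1),
\]
uniformly in $\w$.
\end{proof}

Fix $N$ so large that
\begin{equation}\label{e:Vbound}
 K\,V_\p(q)>2\lambda-\tfrac1{44}.
\end{equation}
Implicit constants may now depend on $N$. We may take $\delta<N^{-3K}$.

\subsection{Measures of balls near edges}
We measure scale by the \emph{depth} $\sigma$, defined by $e^{-s}=N^{-K\sigma}$. In a sequence $a_1a_2\cdots$ over $\mathcal A$, say that $a_n$ \emph{occupies} the depths in $(\sum_{k<n}\ell_{a_k},\sum_{k\le n}\ell_{a_k}]$. The column word at depth $\sigma$ ends with the column letter which occupies $\sigma$, and likewise for rows.

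Our \emph{template} in $\I^\N$ begins with $(\sC,\sL)^3(\sW,\sW)^{13}$. It continues with stages $k=0,1,2,\dots$, where stage $k$ is
\[
 (\sD,\sW)^{2\cdot2^k}(\sL,\sC)^{7\cdot2^k}\quad\text{for even }k,\qquad
 (\sW,\sD)^{2\cdot2^k}(\sC,\sL)^{7\cdot2^k}\quad\text{for odd }k.
\]
By induction, the column and row depths at the start of stage $k$ are $2^k(19,22)$ for even $k$ and $2^k(22,19)$ for odd $k$. So for even $k$, depths are occupied as follows, in units of $2^k$:
\begin{equation}\label{e:layout}
\begin{aligned}
 \text{columns:}&\quad \sD\text{ on }(19,23],\quad \sL\text{ on }(23,44];\\
 \text{rows:}&\quad \sW\text{ on }(22,24],\quad \sC\text{ on }(24,38],\quad \sD\text{ on }(38,46].
\end{aligned}
\end{equation}
The last block belongs to stage $k+1$. For odd $k$, rows and columns are exchanged.

A sequence $\gamma$ is \emph{admissible} if it is obtained from the template by replacing some occurrences of $\sC,\sD,\sW$ by letters of $\sC^+,\sD^+,\sW^+$ respectively. Let $S_\gamma(\sigma)$ be the sum of $h_a$ over the letters of the column word and the row word of $\gamma$ at depth $\sigma$.

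Let $g$ be the piecewise linear function on $[22,44]$ with vertices
\[
 g(22)=-\tfrac32,\qquad g(23)=-1,\qquad g(\tfrac{208}5)=-1,\qquad g(44)=-3.
\]
Put $G(\sigma)=2^kg(2^{-k}\sigma)$ for $22\cdot2^k\le\sigma\le44\cdot2^k$. Since $g(44)=2g(22)$, the function $G$ is well defined and continuous on $[22,\infty)$. Its slopes lie in $[-5/6,1/2]$, and $G(\sigma)\le-\sigma/44$.

\begin{lemma}\label{l:balls}
If $\gamma$ is admissible and $x=\pi(\gamma)$, then for $\sigma>22$,
\[
 -q\log_N\mu_\p(B(x,N^{-K\sigma}))=2\lambda\sigma+S_\gamma(\sigma)+G(\sigma)+O(1).
\]
\end{lemma}

\begin{proof}
Write $\sigma=2^k\tau$ with $22<\tau\le44$. We treat even $k$; the other case is symmetric. Let $Q=Q_s(\gamma)$. If $\tau>23$, let $Q'$ be the square immediately to the left of $Q$. It has the same row word as $Q$. Its column word is obtained by replacing the letter before the final block of $\sL$'s by the adjacent letter on its left, and replacing that block by $2^k(\tau-23)+O(1)$ copies of $\sR$. If $\tau\le23$, put $Q'=Q$.

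We first show that only $Q$ and $Q'$ matter. By \eqref{e:layout}, the last letter of the row word of $Q$ is neither $\sL$ nor $\sR$. So $x_2$ is at distance greater than $\delta e^{-s}$ from the endpoints of the interval obtained by deleting that letter. Hence every square in $\mathcal N_s(x)$ has the same row word as $Q$, up to $O(1)$ final letters. The same holds for column words if $\tau\le23$. If $\tau>23$, the same reasoning applies at the right endpoint, while on the left the ball reaches only the column interval of $Q'$.

All cells have positive weight, so altering $O(1)$ final letters of either word changes $m$ by $O(1)$. Therefore, for some constant $C$,
\[
 C^{-1}\mu_\p(B(x,\delta e^{-s}))\le\max\{\nu_\p(Q),\nu_\p(Q')\}\le\mu_\p(B(x,3e^{-s})).
\]
The right side of the claimed formula changes by $O(1)$ when $\sigma$ does. So it suffices to prove the formula with this maximum in place of the measure of the ball.

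By \eqref{e:weights}, and since $h_\sL=h_\sR=0$, each $Q''\in\{Q,Q'\}$ satisfies
\[
 -q\log_N\nu_\p(Q'')=2\lambda\sigma+S_\gamma(\sigma)+X(Q'')+O(1),\qquad
 X(Q'')=\sum_{\text{head}}c(a,a')+\sum_{\text{tail}}\kappa_a.
\]
It remains to compute $X$. Count letters from the start of stage $k$, in units of $2^k$. Up to $O(1)$ letters, the column word and the row word of $Q$ have lengths
\[
 A=\begin{cases}(\tau-19)/2,&\tau\le23,\\ 2+(\tau-23)/3,&\tau\ge23,\end{cases}
 \qquad
 B=\begin{cases}\tau-22,&\tau\le24,\\ 2+(\tau-24)/2,&\tau\ge24.\end{cases}
\]
For $\tau>23$, the column word of $Q'$ has length $A'=\tau-21$.

All cells in the stages have $c=0$, so the head of $Q$ contributes $O(1)$. We describe the tail of $Q$ without distinguishing a class from its $+$ version.
\begin{itemize}
 \item For $\tau\le26$ we have $A\ge B$, and the tail consists of columns $\sD$ and $\sL$, with $\kappa=-1$.
 \item For $26\le\tau\le38$ we have $A\le B\le9$, and the tail consists of rows $\sC$, with $\kappa=1$.
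 \item For $\tau\ge38$, the tail consists of $9-A$ units of rows $\sC$ followed by $B-9$ units of rows $\sD$.
\end{itemize}
Thus $X(Q)=2^kg_0(\tau)+O(1)$, where $g_0=B-A$ on $[22,38]$ and $g_0=18-A-B$ on $[38,44]$. The function $g_0$ rises linearly from $-3/2$ to $-1$ on $[22,23]$, and keeps increasing up to $g_0(38)=2$. It then falls linearly to $g_0(44)=-3$, passing through $-1$ at $\tau=208/5$.

Now let $\tau>23$. Then $A'\ge B$, and the tail of $Q'$ consists of columns $\sD$ and $\sR$, with $\kappa=-1$, apart from at most one letter. Its head contains $\max(B-2,0)$ units of cells $(\sR,\sC)$ or $(\sR,\sD)$, each with $c=1$. The rest of the head contributes $O(1)$. So
\[
 X(Q')=2^k\bigl(\max(B-2,0)-(A'-B)\bigr)+O(1)=-2^k+O(1).
\]
Since $g=g_0$ on $[22,23]$ and $g=\min(g_0,-1)$ on $[23,44]$, we conclude that $\min\{X(Q),X(Q')\}=G(\sigma)+O(1)$.
\end{proof}

\subsection{A large level set}
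Finally, we use the classes $\sC^+,\sD^+,\sW^+$ to cancel the oscillation of $G$. This makes the local dimension exist, and it also produces a set of positive dimension.

\begin{proof}[Proof of Theorem~\ref{t:ex}]
In the template, consider the row letters occupying $(22\cdot2^k,44\cdot2^k]$ for even $k$, and the column letters occupying this range for odd $k$. By \eqref{e:layout}, each of them is $\sC$, $\sD$ or $\sW$, and the intervals they occupy tile $(22,\infty)$.

Go through these letters in order of depth. \emph{Mark} a letter if the sum of $2\ell_a$ over the letters already marked is less than $\sigma-G(\sigma)$, where $\sigma$ is the left endpoint of its interval. The slopes of $\sigma-G(\sigma)$ lie in $[0,2]$, so the running sum stays within bounded distance of this function.

Let $\Sigma$ be the set of admissible sequences in which exactly the marked letters are replaced. Since $h=2\ell$ on $\sC^+,\sD^+,\sW^+$, all $\gamma\in\Sigma$ have the same function $S_\gamma$, and
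\[
 S_\gamma(\sigma)=\sigma-G(\sigma)+O(1)\ge\tfrac{45}{44}\,\sigma-O(1).
\]
By Lemma~\ref{l:balls}, the local dimension of $\mu_\p$ exists at every point of $\pi(\Sigma)$ and equals
\[
 \alpha=\frac{2\lambda+1}{qK}.
\]

Let $\rho$ be the measure on $\Sigma$ under which the replacements are independent and uniform. Each square of depth $\sigma$ has $\rho$-measure $0$ or $N^{-S_\gamma(\sigma)}$. A ball of radius $N^{-K\sigma}$ meets boundedly many of the corresponding rectangles. So $\pi_*\rho$ gives mass $O(r^{45/(44K)})$ to every ball of radius $r$. By the mass distribution principle and \eqref{e:Vbound},
\[
 f_\p(\alpha)\ge\frac{45}{44K}>q\alpha-V_\p(q)\ge V_\p^*(\alpha)\ge F_\p(\alpha).
\]
The last inequality is immediate from the definitions of $V_\p$ and $F_\p$. Finally, \eqref{e:olsen} gives $\vartheta_\p(q)\le q\alpha-f_\p(\alpha)<V_\p(q)$.
\end{proof}

\begin{thebibliography}{99}
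\bibitem{Bar} K. Bara\'nski, \emph{Hausdorff dimension of the limit sets of some planar geometric constructions}, Adv. Math. \textbf{210} (2007), 215--245.
\bibitem{BM} J. Barral and M. Mensi, \emph{Gibbs measures on self-affine Sierpi\'nski carpets and their singularity spectrum}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1419--1443.
\bibitem{BS} I. Bhouri and B. Selmi, \emph{Critical measures, measurability and spectra in multifractal analysis}, preprint (2026), arXiv:2612.23964.
\bibitem{DS} T. Das and D. Simmons, \emph{The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result}, Invent. Math. \textbf{210} (2017), 85--134.
\bibitem{FW} D.-J. Feng and Y. Wang, \emph{A class of self-affine sets and self-affine measures}, J. Fourier Anal. Appl. \textbf{11} (2005), 107--124.
\bibitem{JKR} T. Jordan, I. Kolossv\'ary and A. Rutar, \emph{Multifractal analysis of Gatzouras--Lalley measures}, preprint (2026), arXiv:2609.35092.
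\bibitem{JR} T. Jordan and M. Rams, \emph{Multifractal analysis for Bedford--McMullen carpets}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 147--156.
\bibitem{Kak} S. Kakutani, \emph{A generalization of Brouwer's fixed point theorem}, Duke Math. J. \textbf{8} (1941), 457--459.
\bibitem{King} J. F. King, \emph{The singularity spectrum for general Sierpi\'nski carpets}, Adv. Math. \textbf{116} (1995), 1--11.
\bibitem{Kol} I. Kolossv\'ary, \emph{The $L^q$ spectrum of self-affine measures on sponges}, J. Lond. Math. Soc. \textbf{108} (2023), 666--701.
\bibitem{LG} S. P. Lalley and D. Gatzouras, \emph{Hausdorff and box dimensions of certain self-affine fractals}, Indiana Univ. Math. J. \textbf{41} (1992), 533--568.
\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.
\bibitem{O1} L. Olsen, \emph{A multifractal formalism}, Adv. Math. \textbf{116} (1995), 82--196.
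\bibitem{O2} L. Olsen, \emph{Self-affine multifractal Sierpi\'nski sponges in $\R^d$}, Pacific J. Math. \textbf{183} (1998), 143--199.
\end{thebibliography}

\end{document}
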